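\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pb}{\{\cdot,\cdot\}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Poiss}{\operatorname{Poiss}(M,\pb)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ccon}{\overset{C^0}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An elementary proof of the $C^0$-rigidity of Poisson diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Joksimovi\'c's theorem that a diffeomorphism which is a $C^0$ limit of Poisson diffeomorphisms is Poisson. In place of the energy-capacity inequality we use Brouwer's fixed point theorem and a discretized action functional. No symplectic rigidity result is assumed, so the argument also proves the Eliashberg-Gromov theorem.
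\end{abstract}

\maketitle

\section{Introduction and main result} \label{sec:intro}

By a theorem of Y.~Eliashberg and M.~Gromov \cite{Eliashberg,Gromov}, a diffeomorphism which is a limit of symplectomorphisms in the $C^0$ (i.e.~compact-open) topology is itself symplectic. D.~Joksimovi\'c \cite{Jo} extended this theorem to all Poisson manifolds, using an inequality that rests on the theory of pseudo-holomorphic curves. The purpose of this note is to prove his result, including the symplectic case, by elementary means.

Recall that a Poisson manifold is a smooth manifold $M$ together with a Lie bracket $\pb$ on $C^\infty(M)$ which is a derivation in each argument.

\begin{definition*}
A smooth map $\psi$ between Poisson manifolds is a \emph{Poisson map} if
\begin{equation} \label{eq:poisson}
\{f\circ\psi,g\circ\psi\}=\{f,g\}\circ\psi
\end{equation}
for all smooth functions $f,g$ on its target. The Poisson maps in $\Diff(M)$ form a group, written $\Poiss$.
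\end{definition*}

A compactly supported function $f$ on $M$, possibly depending on time, has the Hamiltonian vector field $X_f^t:=\{f_t,\cdot\}$, whose flow we denote by $\varphi_f^t$. On $\R^{2n}$, with coordinates $x=(q,p)$, we use the standard bracket
\[
\{F,G\}=\partial_pF\cdot\partial_qG-\partial_qF\cdot\partial_pG,
\qquad\text{so that}\qquad X_F=(\partial_pF,-\partial_qF).
\]
We will prove the following.

\begin{theorem}[Joksimovi\'c \cite{Jo}] \label{main-thm}
For every Poisson manifold $(M,\pb)$, the group $\Poiss$ is $C^0$-closed in $\Diff(M)$.
\end{theorem}

Beyond calculus and basic facts about flows, our proof quotes only Brouwer's fixed point theorem and Weinstein's splitting theorem (the Poisson analog of Darboux's theorem).

The proof in \cite{Jo} shows, following Y.-G.~Oh and S.~M\"uller \cite{Oh-Muller}, that the Hofer limit and the $C^0$ limit of a sequence of Hamiltonian diffeomorphisms agree. This uses the Poisson energy-capacity inequality of \cite{JM}, and through it the theorem of F.~Lalonde and D.~McDuff \cite{LM} for arbitrary symplectic manifolds. More recently, R.~Cardona and F.~Gironella \cite{CG} proved that a homeomorphism which is a $C^0$ limit of Poisson diffeomorphisms maps symplectic leaves to symplectic leaves by local symplectic homeomorphisms. This gives a second route to Theorem \ref{main-thm}, which takes the local Eliashberg-Gromov theorem as an input. The latter is usually deduced from the existence of a symplectic capacity, obtained from pseudo-holomorphic curves \cite{Gromov}, from variational methods on the loop space \cite{EH,HZ}, or from generating functions \cite{Viterbo}.

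We keep the strategy of \cite{Jo}, which is to show that the limit map $\psi$ intertwines the flows of $f\circ\psi$ and $f$, and simplify it in two ways. First, we work inside a single small ball in a symplectic leaf, so that only Hamiltonians on $\R^{2n}$ matter. Second, we prove directly the one fact that we need about them: a uniformly small Hamiltonian has an orbit which starts and ends near the origin (Proposition \ref{prop:orbit}). As a statement this fact is not new. It is H.~Hofer's lower bound \cite{Hofer} for the displacement energy of a ball, with a worse constant. Our observation is that it follows from the existence of a single \emph{approximate} critical point of the discrete action, and that Brouwer's theorem provides one with bounds independent of the dimension. No capacity, minimax value or Palais-Smale condition is needed.

The tools have classical origins. Discretizing the action goes back to M.~Chaperon \cite{Chaperon}, and up to a boundary term we use the discrete action of J.~Robbin and D.~Salamon \cite{RS}. Lemma \ref{lem:saddle} is a quantitative form of the linking argument in P.~Rabinowitz's saddle point theorem \cite{Rabinowitz}, in the spirit of I.~Ekeland's variational principle \cite{Ekeland}. The comparison of two flows in Corollary \ref{cor:flows} is standard. It appears in \cite{Jo} and in L.~Buhovsky's proof \cite{Buhovsky} of the $C^0$-rigidity of the Poisson bracket, and the conclusion is akin to the semicontinuity of the $\gamma$-support in \cite{Viterbo-support}.

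\subsection{Poisson maps and Poisson homeomorphisms}

The proof never inverts the approximating maps, and it uses the injectivity of the limit only on a small ball. It therefore gives a little more than Theorem \ref{main-thm}.

\begin{remark} \label{rmk:maps}
The same argument shows that a smooth, locally injective $C^0$ limit of Poisson maps $M\to M'$ is a Poisson map. In particular, a \emph{Poisson homeomorphism} in the sense of \cite{Jo}, i.e.~a homeomorphism which is a $C^0$ limit of Poisson diffeomorphisms, is a Poisson map on every open set on which it is smooth.
\end{remark}

\begin{remark}
Local injectivity cannot simply be dropped, as a variant of an example of L.~Polterovich (see \cite{Buhovsky}) shows. The maps $(q,p)\mapsto\sqrt{2p/k}\,(\sin kq,\cos kq)$ from the half-plane $\{p>0\}$ to $\R^2$ are Poisson, and they converge to a constant map, which is not.
\end{remark}

\section{Proof of Theorem \ref{main-thm}} \label{sec:proof}

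We begin by recalling Weinstein's splitting theorem \cite[Theorem 2.1]{Weinstein}. Every point $m$ of a Poisson manifold is the origin of local coordinates $(q,p,c)\in\R^n\times\R^n\times\R^l$ in which
\[
\{f,g\}=\partial_pf\cdot\partial_qg-\partial_qf\cdot\partial_pg+\sum_{a,b}\pi_{ab}(c)\,\partial_{c_a}f\,\partial_{c_b}g,
\qquad \pi_{ab}(0)=0.
\]
Let $B$ be a small closed ball centered at $m$ in the slice $\{c=0\}$. We view $B$ also as a ball centered at $0$ in the standard $\R^{2n}$, and call it a \emph{Darboux ball} at $m$. Then
\begin{equation} \label{eq:ball}
\{f,g\}|_B=\{f|_B,g|_B\},\qquad\forall f,g\in C^\infty(M).
\end{equation}
We allow $n=0$, in which case $B=\{m\}$, $\partial B=\emptyset$, and the statements about $\R^{2n}$ below are trivial.

All the rigidity that we need is contained in the next proposition.

\begin{proposition} \label{prop:orbit}
Let $r>0$ and let $H\in C_c^\infty([0,1]\times\R^{2n})$ satisfy $|H|\le r^2/2$. Then there exists $x\in\R^{2n}$ such that $|x|^2+|\varphi_H^1(x)|^2\le 2r^2$.
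\end{proposition}

We derive it from a lemma whose bounds depend neither on the dimension nor on the quadratic form.

\begin{lemma} \label{lem:saddle}
Let $r>0$, let $Q$ be a quadratic form on $\R^d$, and let $S\in C^\infty(\R^d)$ satisfy $|S-Q|\le r^2/2$. Then there exists $z\in\R^d$ such that $|z|\le r$ and $|\nabla S(z)|\le r$.
\end{lemma}

\begin{proof}
Choose an orthogonal splitting $\R^d=E^+\oplus E^-$, with projections $P^\pm$, such that $Q\ge0$ on $E^+$ and $Q\le0$ on $E^-$. The vector field $\nabla S/\max(r,|\nabla S|)$ is locally Lipschitz and has norm at most $1$, so it has a complete continuous flow $\Phi^t$. The map $u\mapsto P^+(u-\Phi^r(u))$ sends the closed ball of radius $r$ in $E^+$ to itself. By Brouwer's theorem it has a fixed point $u$, and then $P^+\Phi^r(u)=0$. Thus the trajectory $z(t):=\Phi^t(u)$, $t\in[0,r]$, starts in $E^+$ and ends in $E^-$. It follows that
\[
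|z(t)|\le|P^-z(t)|+|P^+z(t)|\le t+(r-t)=r
\qquad\text{and}\qquad
S(z(r))-S(z(0))\le r^2 .
\]
If $|\nabla S|>r$ along the whole trajectory, then $\frac{d}{dt}S(z(t))=|\nabla S(z(t))|>r$ for all $t\in[0,r]$, which contradicts the last inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Fix $N\ge1$. Given points $x_j=(q_j,p_j)\in\R^{2n}$, $0\le j\le N$, regroup their coordinates as
\[
w:=(q_N,p_0),\qquad y_j:=(q_{j-1},p_j),\quad 1\le j\le N,
\]
and define the discrete action
\[
S:=p_0\cdot q_0+\sum_{j=1}^Np_j\cdot(q_j-q_{j-1})-\frac1N\sum_{j=1}^NH_{j/N}(y_j).
\]
Its partial derivatives are $\partial_wS=(p_N,q_0)$ and
\[
\partial_{y_j}S=\Big(p_{j-1}-p_j-\tfrac1N\partial_qH_{j/N}(y_j),\ \ q_j-q_{j-1}-\tfrac1N\partial_pH_{j/N}(y_j)\Big).
\]
The function $S$ differs from a quadratic form by at most $r^2/2$, and this property is independent of the choice of linear coordinates. We apply Lemma \ref{lem:saddle} in the coordinates $z=(w,\,y_1/N^2,\dots,y_N/N^2)$. It gives a point at which $|w|\le r$, $|\partial_wS|\le r$ and $|\partial_{y_j}S|\le r/N^2$ for all $j$. At this point
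\begin{equation} \label{eq:euler}
|x_0|^2+|x_N|^2\le2r^2
\qquad\text{and}\qquad
\big|x_j-x_{j-1}-\tfrac1NX_H^{j/N}(y_j)\big|\le r/N^2,\quad 1\le j\le N.
\end{equation}

What remains is the usual error estimate for Euler's method, in which all constants depend only on $H$ and $r$. The field $X_H$ and its first derivatives are bounded. So \eqref{eq:euler} gives first $|y_j-x_{j-1}|\le|x_j-x_{j-1}|=O(N^{-1})$, and then
\[
x_j=x_{j-1}+\tfrac1NX_H^{j/N}(x_{j-1})+O(N^{-2}).
\]
By Taylor's formula the points $\varphi_H^{j/N}(x_0)$ satisfy the same relation. Hence the distances $\delta_j:=|x_j-\varphi_H^{j/N}(x_0)|$ satisfy $\delta_0=0$ and $\delta_j\le(1+C/N)\delta_{j-1}+C/N^2$ for some constant $C$, so that
\[
|x_N-\varphi_H^1(x_0)|=\delta_N\le Ce^C/N.
\]
Now let $N\to\infty$. By the first inequality in \eqref{eq:euler}, a subsequence of the points $x_0$ converges, and its limit $x$ has the required property.
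\end{proof}

\begin{corollary} \label{cor:flows}
Let $F,F_k\in C_c^\infty(\R^{2n})$, $k\in\N$, be such that $F_k\to F$ uniformly, and let $t\in\R$. Then there exist points $x_k\to0$ such that $\varphi_{F_k}^t(x_k)\to\varphi_F^t(0)$.
\end{corollary}

\begin{proof}
The flow of $F$ preserves both $F$ and the bracket. By the chain rule, the isotopy $s\mapsto\varphi_F^{-st}\varphi_{F_k}^{st}$, $s\in[0,1]$, is therefore generated by the Hamiltonian $t\,(F_k-F)\circ\varphi_F^{st}$. These Hamiltonians are compactly supported and tend to $0$ uniformly, so Proposition \ref{prop:orbit} gives points $x_k\to0$ with $\varphi_F^{-t}\varphi_{F_k}^t(x_k)\to0$. Applying $\varphi_F^t$ finishes the proof.
\end{proof}

The main theorem now follows by passing to a limit.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Since the $C^0$ topology is metrizable, it suffices to consider a sequence $\psi_k\in\Poiss$ with $\psi_k\ccon\psi\in\Diff(M)$. Fix $f,g\in C^\infty(M)$, a point $m\in M$, and a Darboux ball $B$ at $m$. We check \eqref{eq:poisson} at $m$. Only the germ of $f$ at $\psi(m)$ matters, and $\psi(m)\notin\psi(\partial B)$. So we may assume that $\supp f$ is compact and disjoint from $\psi(\partial B)$. It is then disjoint from $\psi_k(\partial B)$ for large $k$. For such $k$ the functions
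\[
F:=f\circ\psi|_B,\qquad F_k:=f\circ\psi_k|_B
\]
vanish near $\partial B$, and we extend them by zero to $\R^{2n}$. Their flows preserve $B$, and $F_k\to F$ uniformly.

By \eqref{eq:ball} the map $\psi_k|_B\colon B\to M$ is Poisson. Hence it sends $X_{F_k}$ to $X_f$, and
\begin{equation} \label{eq:intertwine}
\psi_k\big(\varphi_{F_k}^t(x)\big)=\varphi_f^t\big(\psi_k(x)\big),\qquad\forall x\in B,\ t\in\R.
\end{equation}
Fix $t$ and take $x=x_k$ in \eqref{eq:intertwine}, where $x_k\to0=m$ are the points from Corollary \ref{cor:flows}. Since $\psi_k\to\psi$ uniformly on $B$, in the limit we get
\[
\psi\big(\varphi_F^t(m)\big)=\varphi_f^t\big(\psi(m)\big).
\]
This holds for every $t$. Applying $g$ and differentiating at $t=0$ gives
\[
\{F,g\circ\psi|_B\}(m)=\{f,g\}(\psi(m)).
\]
By \eqref{eq:ball} the left-hand side equals $\{f\circ\psi,g\circ\psi\}(m)$. Hence $\psi\in\Poiss$.
\end{proof}

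\end{document}
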